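\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\DeclareMathOperator{\unsat}{unsat}

\title{A Sharp Threshold for Constraint Satisfaction with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how precise a prediction must be to make worst-case binary constraint satisfaction tractable. For each variable, the prediction is an independent random list of boundedly many candidates, which includes its value in some solution. If the expected list size is a constant below two, we find an exact solution in polynomial time. For every symmetric list distribution with expected size above two, there is not even an approximation scheme unless $\NP=\RP$. In particular, if each value of a solution over a $q$-element domain is erased with probability $\delta$, the transition occurs exactly at $\delta=1/(q-1)$.

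The lower bound technique applies more widely. Max-3-SAT has no approximation scheme when any constant fraction below one half of a satisfying assignment is revealed. Vertex Cover, Independent Set, Clique and Max Cut have none at \emph{any} constant rate of independent errors or erasures, however small.
\end{abstract}

\section{Introduction}

Hard combinatorial problems are often solved many times on similar inputs, and a model trained on past instances can say a good deal about the next solution. The theory of algorithms with predictions asks what such information is provably worth on worst-case instances.

\citet{AEPV} gave a general answer for problems that select a feasible set of items of optimal weight. Suppose the false positives of a predicted set weigh $\eta^+$ and its false negatives weigh $\eta^-$. They turn any $\rho$-approximation algorithm for a minimization problem into one of cost at most $\OPT+\eta^++(\rho-1)\eta^-$, and prove this tight for Vertex Cover under the Unique Games Conjecture. Their method starts from an approximation algorithm, so it does not apply when feasibility itself is NP-hard. Their errors are also adversarial. An adversary can place a hard instance inside the mispredicted part, so no constant error rate permits exact solutions.

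This obstacle disappears when errors are independent, and one can hope for much more. Does a sufficiently good prediction then remove NP-hardness altogether? If so, how good must it be?

\subsection{Our contribution}

We answer both questions for binary constraint satisfaction problems (CSPs) with predictions given as lists of candidates. This class includes Graph Coloring, Label Cover and Subgraph Isomorphism.

\begin{definition}[Binary CSP and list prediction]
There are $n$ variables with finite domains. An \emph{item} is a variable together with one of its values. The input specifies \emph{conflicts}, which are pairs of items of different variables. A \emph{solution} contains one item of each variable and no conflict.

Fix a solution $x^*$. Call its items \emph{true} and all others \emph{false}. A \emph{list prediction} for $x^*$ consists of independent random sets $L_v$, where $L_v$ is a set of items of $v$ containing the true one.
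\end{definition}

The conflicts between two given variables form a \emph{constraint}. Classically, lists of size two are easy, by 2-SAT, and lists of size three are NP-hard. We prove that for random lists the boundary lies at \emph{expected} size two. Below it, a constant fraction of the variables may have long lists, the constraint graph is arbitrary, and there may be exponentially many solutions. Still, an exact solution can be found in polynomial time. Above it, even near-optimal assignments are out of reach.

\subsection{Our results in more detail}

\paragraph{Prediction models.}
A \emph{symmetric predictor} for domains of size $q$ draws $|L_v|$ from a fixed distribution on $\{1,\dots,q\}$ and then picks the $|L_v|-1$ false items uniformly. A \emph{partial prediction with erasure rate $\delta$} erases each value of $x^*$ independently with probability $\delta$ and reveals the others. This standard model \citep{CDGLP,GMM} is the symmetric predictor with sizes $1$ and $q$. Its expected list size is $1+(q-1)\delta$. All probabilities defining a model are rational constants.

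\paragraph{Algorithm.}
If all lists have bounded size and $\E|L_v|\le 2-\epsilon$ for every $v$, we find a solution in polynomial time with probability at least $1-1/n$ (Theorem~\ref{thm:alg}). The distributions may be asymmetric, different for different variables, and unknown to the algorithm. For example, every 3-colorable graph can be 3-colored efficiently once a random $51\%$ of a proper coloring is revealed.

\paragraph{Matching lower bound.}
For every $q\ge3$ and every symmetric predictor with $\E|L_v|>2$, there is no approximation scheme unless $\NP=\RP$ (Theorem~\ref{thm:csp}). For partial predictions the threshold is therefore exactly $\delta=1/(q-1)$.

\paragraph{Satisfiability.}
Satisfiable Max-$k$-SAT has no approximation scheme at any erasure rate $\delta>1/(k-1)$ (Theorem~\ref{thm:sat}). For $k=3$, hardness survives the disclosure of $49.9\%$ of a satisfying assignment.

\paragraph{Optimization on graphs.}
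Vertex Cover, Independent Set, Clique and Max Cut have no approximation scheme at any constant rate of independent erasures or errors (Theorem~\ref{thm:graph}). For Independent Set and Clique, the best ratio at erasure rate $\delta$ is $1-\Theta(\delta)$. Thus a loss linear in the false negatives, as in \citet{AEPV}, is unavoidable even when they are random.

\subsection{Further remarks on our setting}

\paragraph{Random lists.}
Randomness is essential. Padding a hard instance with many variables whose lists are singletons brings the average list size arbitrarily close to one.

\paragraph{Lists that miss the true value.}
Our algorithm allows arbitrarily large domains. In this generality the lists cannot be allowed to miss the true item with any constant probability $\delta$. Indeed, take $q>1+1/\delta$ and replace each erased value of a partial prediction by a random guess. The resulting singleton lists are each correct with probability at least $1-\delta$, yet Theorem~\ref{thm:csp} applies.

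\subsection{Related work}

\paragraph{Predictions with independent errors.}
\citet{CDGLP} and \citet{GMM} introduced noisy and partial predictions for Max Cut and other CSPs. They obtain improved ratios, and near-optimal solutions on instances of large degree. \citet{Aamand} study predictions attached to edges, and \citet{BDS} accelerate exponential-time algorithms. Exact polynomial-time algorithms are known for permutation and scheduling problems given noisy pairwise comparisons \citep{Bampis25,Bampis26}. The latter paper asks how much noise exact recovery can tolerate.

The closest work is that of \citet{AGR}. They show that the PPSZ algorithm \citep{PPSZ} takes time $2^{o(n)}$ on $k$-SAT at erasure rate $\delta\le1/(k-1)$, carrying out the analysis for a unique solution. They also prove hardness of 3-SAT when a sufficiently small fraction is revealed. Their lower bounds, like those of \citet{GMM}, concern weak predictions and need the Exponential Time Hypothesis or stronger assumptions. Refutations of that hypothesis have recently been announced, as reported by \citet{Bampis26}. We assume only $\NP\ne\RP$.

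\paragraph{Techniques.}
Our algorithm uses autarkies \citep{EIS,MS} and the fact that two-valued variables need no branching \citep{BE}. Its branching process is related to the critical clause trees of \citet{PPSZ} and \citet{Hertli}.

The auxiliary construction in Section~\ref{sec:sim} is a zero-knowledge probabilistically checkable proof built from known ingredients. These are gap amplification \citep{Dinur}, polynomial and additive secret sharing \citep{BGW,GMW}, and the use of players' views as proof symbols \citep{IKOS}. Reducing a leakage rate by iterating a fixed gadget appears in \citet{AIS}. \citet{GOS} and \citet{PF} use the fact that local transformations preserve zero knowledge. Our exact thresholds come from the gadgets in Sections~\ref{sec:csp} and~\ref{sec:sat}. They resemble the obstructions to recovering planted matchings \citep{DWXY} and to decoding cycle codes \citep{DZ}.

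\section{Exact algorithm below the threshold}

Discard all items outside the lists. Call a variable \emph{fixed}, \emph{two-valued} or \emph{wide} according to whether its list has one, two, or more items. These names refer to the original lists throughout.

For an item $p$, let $U(p)$ be the result of unit propagation. It is the smallest set containing $p$ with the following property: if an item of $U(p)$ conflicts with one item of a two-valued variable, then the other item of that variable is in $U(p)$.

An \emph{autarky} is a nonempty conflict-free set $A$ of items of distinct variables that conflicts with no item of any other variable. The algorithm has a parameter $s$ and two phases.

\begin{enumerate}
\item \textbf{Prune.} Delete every item $p$ of a wide variable for which some item of $U(p)$ conflicts with the item of a fixed variable.
\item \textbf{Remove autarkies.} While variables remain, run the search below from every remaining item. Add the first autarky found to the output, and remove its variables with all their items. If none is found, fail.
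\end{enumerate}

The search from $p$ works in the remaining instance and starts with $A=\{p\}$. Suppose $A$ conflicts with an item of a variable that has no item in $A$. Take the first such variable $u$, and branch over the items of $u$ that do not conflict with $A$, adding the chosen one to $A$. Abandon the branch if there is no such item, or if $A$ covers more than $s$ wide variables. When no such $u$ exists, $A$ is an autarky.

\subsection{Analysis}

\begin{theorem}\label{thm:alg}
Fix an integer $q\ge3$ and $\epsilon\in(0,1)$, and let $s=\lceil 32q^2\epsilon^{-2}\ln(2n^2)\rceil$. Consider any binary CSP, any solution $x^*$, and any list prediction for $x^*$ with $|L_v|\le q$ and $\E|L_v|\le2-\epsilon$ for all $v$. The algorithm runs in polynomial time. With probability at least $1-1/n$ it outputs a solution contained in the lists.
\end{theorem}

For a false item $p$, let $R(p)$ be the smallest set containing every variable whose true item conflicts either with $p$ or with the false item of a two-valued variable in $R(p)$. Let $B(p)$ consist of the members of $R(p)$ that are not two-valued. Call $p$ \emph{dead} if $B(p)$ contains a fixed variable.

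Define a directed graph $H$ on the wide variables. It has an arc $u\to u'$ whenever $u'\in B(p)$ for some false item $p\in L_u$ that is not dead. The algorithm does not know $H$, and $H$ can have huge in-degrees and a giant weakly connected component. The point is that few vertices are reachable from any vertex, while a search that picks true items follows arcs backwards.

\begin{lemma}\label{lem:det}
If at most $s$ vertices are reachable from each vertex of $H$, the algorithm outputs a solution.
\end{lemma}
\begin{proof}
If $p$ is true, then $U(p)$ contains only true items, so $p$ is not pruned. If $p$ is false, then by induction $U(p)$ contains the false item of every two-valued variable in $R(p)$. Hence all dead items of wide variables are pruned.

No autarky conflicts with a later one. It thus suffices to show that some search succeeds whenever variables remain. A search started at a true item has a branch that adds only true items. This branch ends in an autarky unless it covers more than $s$ wide variables. If no wide variable remains, we are done.

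Otherwise, restrict $H$ to the remaining wide variables, and take a strongly connected component $S$ with no incoming arc. By assumption $|S|\le s$. Start at the true item of a variable in $S$. We claim that every wide variable on the true branch belongs to $S$.

A variable $u$ is added because one of its items $p_u$ conflicts with the true item of an earlier variable, which we call its parent. Thus $p_u$ is false, and $u$ is not fixed. Suppose $u$ is wide, and let $u'$ be its nearest wide proper ancestor. All variables between them are two-valued, so $u'\in B(p_u)$. The item $p_u$ survived pruning, so it is not dead, and $u\to u'$ is an arc. By induction $u'\in S$. Since no arc enters $S$, also $u\in S$.
\end{proof}

\begin{lemma}\label{lem:reach}
For each variable $v$, the probability that $v$ is wide and reaches more than $s$ vertices of $H$ is at most $n^{-2}$.
\end{lemma}
\begin{proof}
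Condition on the set of two-valued variables and on their lists. This determines $B(p)$ for every false item $p$, listed or not. The other lists remain independent. For such a variable $u$, put $\xi_u=|L_u|-1$, and let $r$ be the original probability that $|L_u|=2$. After conditioning,
\[
\E\xi_u\le\frac{1-\epsilon-r}{1-r}\le1-\epsilon .
\]
Since $\xi_u$ is either $0$ or at least $2$, the variable $u$ is wide with probability at most $1/2$.

Expose $L_v$ and suppose $v$ is wide. Start with $W=\{v\}$ and a queue holding the false items of $L_v$. In each step, remove an item $p$ from the queue and put $T=B(p)\setminus W$. If all variables in $T$ are wide, expose their lists, add them to $W$, and enqueue their false items. Otherwise, record \emph{only} the fact that $T$ contains a fixed variable. When the queue empties, $W$ is the set reachable from $v$, and $|W|$ is at most the number of steps.

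The number of items enqueued in a step is
\[
Y=\mathbf 1[\xi_u>0\text{ for all }u\in T]\cdot\sum_{u\in T}\xi_u .
\]
This is a nondecreasing function of $(\xi_u)_{u\notin W}$. Given the exposed lists, the history is a decreasing event in the same variables, since it only asserts that certain sets contain a fixed variable. Harris's inequality \citep{Harris} says that a nondecreasing and a nonincreasing function of independent variables are nonpositively correlated. So, for $t>0$, we may bound $\E[e^{tY}\mid\text{history}]$ by its value under the product distribution.

Put $j=|T|$. Under the product distribution,
\[
\E Y\le(1-\epsilon)\,j\,2^{1-j}\le1-\epsilon .
\]
Moreover, $Y\le qj$ and $\Pr[Y>0]\le2^{-j}$. For $t=\epsilon/(16q^2)\le1/(2q)$, this gives $\E[Y^2e^{tY}]\le q^2j^2(\sqrt e/2)^j\le16q^2$. Using $e^z\le1+z+z^2e^z/2$ for $z\ge0$, we obtain
\[
\E\big[e^{t(Y-1)}\mid\text{history}\big]\le e^{-t}\big(1+t(1-\epsilon)+8q^2t^2\big)\le e^{-t\epsilon/2}.
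\]
The queue starts with fewer than $q$ items, changes by $Y-1$ in each step, and never has negative length. Iterating the last bound, the probability that the process makes $s$ steps is at most $e^{tq}e^{-st\epsilon/2}\le2e^{-s\epsilon^2/(32q^2)}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The success probability follows from the two lemmas and a union bound. When the search takes a variable $u$, one of its items already conflicts with $A$. So it has at most one option unless $u$ is wide. Each search therefore has at most $q^{s+1}=n^{O(q^2\epsilon^{-2}\log q)}$ branches, each of length at most $n$.
\end{proof}

\subsection{Example applications}

\paragraph{Graph Coloring and Label Cover.}
With $q$ colors or labels, Theorem~\ref{thm:alg} solves every satisfiable instance from a partial prediction with erasure rate $\delta<1/(q-1)$.

\paragraph{Subgraph Isomorphism.}
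The variables are the vertices of the pattern, and the values are the vertices of the host. Two items conflict if they use the same host vertex or map an edge to a non-edge. The theorem bounds only the lists and not the domains, so it applies. Hamiltonian Cycle is a special case.

\paragraph{Constraints of any arity.}
Suppose predictions are attached to constraints, and each lists a few satisfying tuples. Treat the constraints as variables, with conflicts between inconsistent tuples. Likewise, a CNF formula can be solved from independent bounded lists of literals, one per clause, of expected size at most $2-\epsilon$. Each list must contain a designated literal of its clause that is true in $x^*$.

\paragraph{Weighted selection.}
If items have nonnegative weights, the output weighs at most $w(x^*)+\eta^+$, because it lies inside the lists. This is the guarantee of \citet{AEPV} for $\eta^-=0$, now for problems whose feasibility is NP-hard.

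\section{Lower bounds}

In this section, an algorithm \emph{achieves} a guarantee if it runs in randomized polynomial time and meets the guarantee with probability at least $1/2$, for every instance and every optimal solution $x^*$. The probability is over its coins and the prediction for $x^*$.

A reduction has to produce a prediction without knowing a solution. We first do this over a large domain, where an arbitrarily small erasure rate $\theta$ suffices. We then simulate each large-domain variable by a gadget that hides its value with probability $\theta$. The crucial point is that, above the threshold, this $\theta$ does not depend on the size of the simulated domain.

\subsection{Preliminaries}

We temporarily allow constraints of larger arity. Let $|I|$ be the number of constraints of $I$, and let $\unsat(I)$ be the least fraction violated by an assignment. The \emph{degree} is the largest number of constraints containing one variable. A \emph{quadratic system} consists of quadratic equations over $\F_2$, each in at most three variables, and has degree at most an absolute constant $\Delta$. Variables that occur in no equation are dropped.

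A \emph{local reduction of width $D$} is a polynomial-time map $I\mapsto I'$ with $|I'|=O(|I|)$, together with a map from solutions of $I$ to solutions of $I'$. Each new variable must be an explicit function of at most $D$ old variables, and each old variable must be used by $O(1)$ new ones.

\begin{proposition}[\citealp{Dinur}]\label{prop:dinur}
There are absolute constants $\Delta$, $w$ and $c_1>0$ with the following properties.
\begin{enumerate}
\item[(a)] CSPs of arity at most $10$, with any fixed bounds on domain size and degree, have a local reduction of width $w$ to quadratic systems with $\unsat(I')\ge c_1\unsat(I)$.
\item[(b)] For every $\kappa$ there are $D$, $\alpha>0$, and a local reduction of width $D$ from quadratic systems to quadratic systems with $\unsat(I')\ge\min\{\kappa\unsat(I),\alpha\}$.
\end{enumerate}
\end{proposition}

This restates Dinur's preprocessing, amplification and composition lemmas, together with the solution maps in their completeness proofs. Preprocessing makes the degree an absolute constant, and its new variables are copies of old ones. Amplification increases $\unsat$, and each new variable records a ball of constant radius. Composition reduces the domain to a fixed one, losing a factor independent of the old domain. Each of its new variables is determined by the at most two variables of one old constraint.

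For (a), first make the instance binary by adding a variable for each constraint. Then apply composition and preprocessing, and express each constraint by a constant-size circuit of gates $z=xy+1$. For (b), make the instance binary, iterate the three lemmas a constant number of times, and apply (a).

We also use the bivariate low-degree test, with its error parameter set to $1/10$.

\begin{proposition}[\citealp{PS}]\label{prop:ps}
Let $S$ be a finite subset of a field with $|S|>3d$. Assign a univariate polynomial of degree at most $d$ to each row and each column of $S\times S$. Suppose the row and the column disagree at less than a $1/100$ fraction of the points. Then some polynomial of degree at most $d$ in each variable agrees with both outside a $1/50$ fraction of the points.
\end{proposition}

\subsection{Simulating predictions over a large domain}\label{sec:sim}

We write $x|_\Lambda$ for the restriction of an assignment to a set of variables. Distances between distributions are in total variation. The first lemma hides each variable from any $t-1$ probes, at a loss in $\unsat$ that does not depend on $t$.

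\begin{lemma}\label{lem:share}
There is an absolute constant $c_2>0$ such that, for each $t\ge1$, a quadratic system $I$ can be mapped in polynomial time to a CSP $I'$ with these properties.
\begin{enumerate}
\item[(i)] $I'$ has arity at most $10$, size $O_t(|I|)$, and domain size and degree $O_t(1)$. Moreover, $\unsat(I')\ge c_2\unsat(I)$.
\item[(ii)] Each old variable $v$ has a set $\Gamma(v)$ of $O_t(1)$ new variables, and each new variable lies in at most three of these sets.
\item[(iii)] Each solution $x$ of $I$ gives a random solution $x'$ of $I'$. For any set $\Lambda'$, one can sample $x'|_{\Lambda'}$ in polynomial time from $x|_\Lambda$, where $\Lambda=\{v:|\Gamma(v)\cap\Lambda'|\ge t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the equation $x_v^2+x_v=0$ for each $v$, for a total of at most $4|I|$ equations. Write each equation as $e(x)=0$. Fix a finite field $\F$ of characteristic two with $|\F^*|\ge100t$. A \emph{line} is $X=a$ or $Y=b$, with $a,b\in\F^*$. A \emph{table} has one CSP variable per line, ranging over univariate polynomials of degree at most $2t$.

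Create a table $f_v$ for each variable and tables $A_e,B_e$ for each equation. For each $e$ and each $(a,b)\in(\F^*)^2$, a constraint reads the two lines through $(a,b)$ in the at most five relevant tables. It checks that in each table they agree at $(a,b)$, and that
\begin{equation}\label{eq:id}
e(f)=XA_e+YB_e
\end{equation}
holds at this point. Let $\Gamma(v)$ consist of the tables $f_v$ and $A_e,B_e$ for all $e$ containing $v$. This gives (ii) and the size bounds.

\emph{Soundness.} Suppose a fraction $\eta$ of the constraints fails. Call $e$ good if less than $1/100$ of its constraints fail. By Proposition~\ref{prop:ps}, each table of a good equation agrees, outside a $1/50$ fraction of the points, with a polynomial of total degree at most $4t$. By the Schwartz--Zippel lemma this polynomial is unique, so it does not depend on $e$. For these polynomials, \eqref{eq:id} has degree at most $8t$ and holds on a fraction at least $0.89$ of the points. So it holds identically, and $e(f(0,0))=0$.

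Set $x_v=f_v(0,0)\in\F_2$ if the equation $x_v^2+x_v=0$ is good, and $x_v=0$ otherwise. At most $400\eta|I|$ equations are not good, and each spoils at most $\Delta$ equations of $I$. Hence $\unsat(I)\le400\Delta\eta$.

\emph{Solutions.} Given $x$, choose each $f_v$ uniformly among polynomials of total degree at most $t$ with $f_v(0,0)=x_v$. Then $e(f)$ vanishes at the origin. Choose $(A_e,B_e)$ uniformly among the pairs of total degree less than $2t$ that satisfy \eqref{eq:id}. Restrict all these polynomials to the lines.

\emph{Sampling.} Let $T_v$ be the set of lines occurring in $\Gamma(v)\cap\Lambda'$. For a set $T$ of lines, let $Z_T$ be the product of the corresponding factors $X-a$ and $Y-b$. Note that $Z_T(0,0)\ne0$.

For $v\in\Lambda$, sample $f_v$ as above. For $v\notin\Lambda$, sample it as if $x_v=0$. Its restriction to $T_v$ then has the correct distribution. Indeed, $|T_v|<t$, and adding a scalar multiple of $Z_{T_v}$ changes the value at the origin without changing this restriction.

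If all variables of $e$ are in $\Lambda$, sample $(A_e,B_e)$ as above. Otherwise, let $T$ be the set of lines of these two tables that occur in $\Lambda'$. We have $T\subseteq T_v$ for every variable $v$ of $e$, so $e(f)$ has been sampled correctly on $T$. Choose $(A,B)$ uniformly among the pairs of total degree less than $2t$ that satisfy \eqref{eq:id} on the lines of $T$. This is a linear system.

For any such pair, and the actual $f$, we have $e(f)-XA-YB=Z_TQ$ with $Q(0,0)=0$ and $\deg Q\le2t-|T|$. Write $Q=XA_0+YB_0$, where $A_0,B_0$ have degree less than $2t-|T|$. Then $(A+Z_TA_0,B+Z_TB_0)$ satisfies \eqref{eq:id} identically and agrees with $(A,B)$ on $T$. So the simulated and the actual affine spaces of pairs have the same image under restriction to $T$. Both restrictions are uniform on this image.
\end{proof}

\begin{lemma}\label{lem:leak}
There are constants $p_0,\gamma_0>0$ and a polynomial-time map from 3-CNF formulas $\varphi$ to quadratic systems $I$ with these properties.
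\begin{enumerate}
\item[(i)] If $\varphi$ is unsatisfiable, then $\unsat(I)\ge\gamma_0$.
\item[(ii)] If $\varphi$ is satisfiable, then $I$ has a random solution $x$ such that the following holds. Let $\Lambda$ contain each variable independently with probability $p\le p_0$. From $\varphi$ and $\Lambda$, one can sample $y$ in polynomial time so that $(\Lambda,y)$ is within distance $o(1)$ of $(\Lambda,x|_\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a quadratic system $I_0$, of size at least that of $\varphi$, that is satisfiable if and only if $\varphi$ is. A \emph{round} applies three reductions in order:
\begin{enumerate}
\item Proposition~\ref{prop:dinur}(b) with $\kappa=2/(c_1c_2)$, which fixes $D$ and $\alpha$;
\item Lemma~\ref{lem:share} with $t=9wD$;
\item Proposition~\ref{prop:dinur}(a).
\end{enumerate}
A round multiplies the size by a constant and turns $\unsat$ into at least $\min\{2\unsat,\gamma_0\}$, where $\gamma_0=\min\{c_1c_2\alpha,1\}$. After $R=\lceil\log_2|I_0|\rceil$ rounds we have a system $I$ of polynomial size satisfying (i). For (ii), obtain $x$ by passing a fixed solution of $I_0$ through all the solution maps.

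Call a random set \emph{$p$-sparse} if it contains each fixed set $S$ with probability at most $p^{|S|}$. In each of the three reductions, the new solution on a set $\Lambda'$ can be sampled from the old solution on an \emph{exposed} set $\{v:|\Gamma(v)\cap\Lambda'|\ge j\}$. For a local reduction, $j=1$ and $\Gamma(v)$ is the set of new variables that use $v$.

Suppose that $|\Gamma(v)|\le C$ and that each new variable lies in at most $r$ of these sets. If all of $S$ is exposed, then $\Lambda'$ contains at least $j|S|/r$ of the at most $C|S|$ elements of $\bigcup_{v\in S}\Gamma(v)$. By a union bound, a $p$-sparse $\Lambda'$ exposes a $2^Cp^{j/r}$-sparse set.

Going backwards through a round, the exponents $j/r$ are $1/w$, $t/3$ and $1/D$. Their product is $3$. So a $p$-sparse set exposes a $C'p^3$-sparse set, for a constant $C'\ge2$. Put $p_0=1/C'$, so that $C'p^3\le p^2$ for $p\le p_0$. The set that $\Lambda$ exposes in $I_0$ is then $p_0^{2^R}$-sparse. It is nonempty with probability at most $3|I_0|2^{-|I_0|}$.

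When that set is empty, the successive samplers need no knowledge of a solution and produce exactly the distribution of $x|_\Lambda$. If it is nonempty, or if a sampler fails, output arbitrary values.
\end{proof}

Next we pass from revealing a small fraction of the variables to revealing almost all of them. A \emph{partial solution} is a conflict-free set of items of distinct variables.

\begin{lemma}\label{lem:mpc}
There is an absolute constant $c_0>0$ such that, for every rational $\theta\in(0,1)$, formulas $\varphi$ can be mapped in polynomial time to binary CSPs $J$ of bounded domain size and degree with these properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is unsatisfiable, every partial solution of $J$ omits at least a $c_0\theta$ fraction of the variables.
\item[(ii)] If $\varphi$ is satisfiable, $J$ has a random solution whose partial prediction with erasure rate $\theta$ can be sampled from $\varphi$ in polynomial time, up to distance $o(1)$.
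\end{enumerate}
\end{lemma}
\begin{proof}
Take $I$ from Lemma~\ref{lem:leak}, and let $m=\max\{2,\lceil\theta^{-1}\ln(1/p_0)\rceil\}$. Replace each variable $v$ by $m$ \emph{players}. They hold \emph{shares} in $\F_2$ whose sum represents $x_v$. The players are the variables of $J$.

Let $P_e$ be the set of players of the variables of equation $e$. Since $e$ is quadratic, we can write
\[
e(x)=\sum_{\{i,j\}\subseteq P_e}b^e_{ij},
\]
where $b^e_{ij}$ depends only on the shares of the distinct players $i$ and $j$. A value of player $i$ consists of its share and, for each $e$ with $i\in P_e$, bits $(s^e_{ij})_{j\in P_e\setminus\{i\}}$ with $\sum_js^e_{ij}=0$. The constraints require $s^e_{ij}+s^e_{ji}=b^e_{ij}$.

If a partial solution covers $P_e$, summing these constraints gives $e(x)=0$. So, when $\varphi$ is unsatisfiable, it omits at least $\gamma_0|I|/\Delta$ of the at most $3m|I|$ players. Since $m=O(1/\theta)$, this proves (i).

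For (ii), we use an elementary fact. On a nonempty set of players, the system
\begin{equation}\label{eq:flow}
s_{ij}+s_{ji}=b_{ij}\quad(i\ne j),\qquad \sum_{j\ne i}s_{ij}=d_i
\end{equation}
is solvable over $\F_2$ if and only if $\sum_{\{i,j\}}b_{ij}=\sum_id_i$. To solve it, first satisfy the equations on pairs. An even number of players then have the wrong sum, and flipping both $s_{ij}$ and $s_{ji}$ corrects $i$ and $j$.

Given the random solution $x$ of $I$, choose the shares uniformly subject to their sums. For each $e$, choose the bits uniformly among the solutions of \eqref{eq:flow} with $d=0$.

Now erase players at rate $\theta$. Let $\Lambda$ be the set of variables of $I$ all of whose players are revealed. It contains each variable independently with probability $(1-\theta)^m\le p_0$, so Lemma~\ref{lem:leak} samples $x|_\Lambda$. The revealed shares are uniform subject only to the sums for $v\in\Lambda$.

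Given all shares, the revealed bits for $e$ are uniform among the solutions of those equations of \eqref{eq:flow} that involve only revealed players. It suffices to check that every such solution extends. The equations on mixed pairs determine $s_{ji}$ for erased $j$ and revealed $i$. What remains is a system of the form \eqref{eq:flow} on the erased players, if there are any, and its solvability condition is $e(x)=0$. Thus the revealed bits can be sampled from the revealed shares.
\end{proof}

\subsection{Selectors}

Fix a prediction model that treats different variables independently. For CNF formulas, items are literals and conflicts are clauses of width two.

\begin{definition}[Selector]
A \emph{selector} is a finite distribution, with rational probabilities, over triples $(G,\sigma,\tau)$. Here $G$ is an instance with some items designated as \emph{terminals}, every solution of $G$ contains a terminal, and $\sigma$ is a solution whose only terminal is $\tau$.

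The \emph{view} is $G$ together with a prediction for $\sigma$. The selector is \emph{$(\theta,K)$-hiding} if $\Pr[\tau\notin\Hc]\ge\theta$ whenever $\Hc$ is a set of at most $K$ terminals determined by the view.
\end{definition}

\begin{lemma}\label{lem:compose}
Let $\theta\in(0,1)$ be rational, and suppose a $(\theta,K)$-hiding selector exists for every $K$. Let $J$ be given by Lemma~\ref{lem:mpc} with erasure rate $\theta/2$. From $\varphi$ one can sample in polynomial time an instance $G^*$ of bounded degree and a string $y$ with these properties.
\begin{enumerate}
\item[(i)] $G^*$ has one constant-size selector instance, or \emph{block}, for each variable $z$ of $J$. Its terminals are labeled by items of $z$. Terminals of different blocks conflict exactly when their labels do.
\item[(ii)] If $\varphi$ is satisfiable, $(G^*,y)$ is within distance $o(1)$ of a random instance together with a prediction for one of its solutions.
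\item[(iii)] If $\varphi$ is unsatisfiable, then always $\unsat(G^*)>\gamma$, for a constant $\gamma>0$.
\end{enumerate}
Consequently, unless $\NP=\RP$, no algorithm achieves a fraction $1-\gamma$ of satisfied constraints on satisfiable instances.
\end{lemma}
\begin{proof}
Consider a variable $z$ with $N$ items, and take $K\ge4N^3/\theta^2$. To encode an item $a$, draw from the selector, label $\tau$ by $a$, and label the other terminals independently and uniformly. Let $P_a$ be the distribution of the view and the labels. We show that the distributions $P_a$ have a common part of mass $\theta/2$.

Let $\pi$ be the conditional distribution of $\tau$ given the view. Let $\Hc$ be the set of terminals with $\pi>1/K$, and put $\ell=1-\pi(\Hc)$. Then $|\Hc|\le K$, so $\E\ell\ge\theta$.

Let $P$ be the distribution in which all labels are uniform and independent of the view. The density of $P_a$ with respect to $P$ is $N\pi(\text{terminals labeled }a)$. This is at least
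\[
S_a=N\pi(\text{terminals outside $\Hc$ labeled }a).
\]
Under $P$ and given the view, $S_a$ has mean $\ell$ and variance at most $N/K$. So the total mass of $\min_aP_a$ is at least
\[
\E_P\min_aS_a\ \ge\ \E\ell-\sum_a\E_P|S_a-\ell|\ \ge\ \theta-N\sqrt{N/K}\ \ge\ \theta/2 .
\]
Hence $P_a=\frac\theta2\nu+(1-\frac\theta2)\nu_a$ for some distributions $\nu$ and $\nu_a$, where $\nu$ does not depend on $a$. They are rational and of constant size, so they can be built into the reduction.

The reduction samples a partial prediction for $J$ by Lemma~\ref{lem:mpc}. For an erased variable, it draws the block, its labels and its prediction from $\nu$. For a variable revealed as $a$, it draws them from $\nu_a$. Then it adds the conflicts in (i).

Suppose $\varphi$ is satisfiable. Up to distance $o(1)$, this is the same as drawing a solution of $J$ and encoding each of its items independently. In that experiment the union of the solutions $\sigma$ solves $G^*$. Conditional on $G^*$ and this solution, $y$ is a prediction for it. This proves (ii).

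Suppose $\varphi$ is unsatisfiable and an assignment violates $r$ constraints of $G^*$. Discard one block meeting each violated constraint. The assignment contains a terminal in every other block. The labels of one such terminal per block form a partial solution of $J$. So $r\ge c_0\theta n_J/2$, where $n_J$ is the number of variables of $J$. As $G^*$ has $O(n_J)$ constraints, (iii) follows.

Finally, run the presumed algorithm on $(G^*,y)$, and accept if it satisfies a fraction $1-\gamma$ of the constraints. This accepts satisfiable formulas with probability at least $1/2-o(1)$ and never accepts unsatisfiable ones.
\end{proof}

To prove that a selector is hiding, we exhibit many alternative solutions with the same view.

\begin{lemma}\label{lem:exchange}
Suppose that, given the view, $(\sigma,\tau)$ is a uniform vertex of an undirected graph in which the neighbors of each vertex have pairwise different terminals. Let $d$ be its degree. If $\E d\ge2K$ and $\E d^2\le C(\E d)^2$, then the selector is $(1/(4C),K)$-hiding.
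\end{lemma}
\begin{proof}
Count edges from both ends. By uniformity, $\E[d\cdot\mathbf1[\tau\notin\Hc]]$ equals the expected number of neighbors whose terminal is outside $\Hc$. This is at least $\E d-K\ge\E d/2$. By Cauchy--Schwarz, $(\E d/2)^2\le\E d^2\cdot\Pr[\tau\notin\Hc]$.
\end{proof}

We need one second-moment estimate. In a complete $r$-ary tree, let each edge be open with probability $b/r$, where $b>1$. Assume the sets of open child edges of different vertices are independent. Let $Z_h$ count the open paths of length $h$ from the root. Splitting pairs of paths by the length $i$ of their common part gives
\begin{equation}\label{eq:tree}
\E Z_h^2\le r^2\sum_{i=0}^hb^{i}\,b^{2(h-i)}=O_{r,b}(b^{2h}).
\end{equation}
We also use that regular bipartite graphs of any degree at least three and arbitrarily large girth exist: take bipartite double covers of the graphs of \citet{ES}.

\subsection{Lower bound for binary CSPs}\label{sec:csp}

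\begin{theorem}\label{thm:csp}
Fix $q\ge3$ and a symmetric predictor with expected list size greater than $2$. There is $\gamma>0$ such that, unless $\NP=\RP$, no algorithm achieves a fraction $1-\gamma$ of satisfied constraints on satisfiable binary CSPs with domain size $q$. This holds even for instances of bounded degree.
\end{theorem}
\begin{proof}
Let $\lambda=\E|L_v|-1>1$, and fix a rational $\beta>0$ with $b=(1-\beta)\lambda>1$. For a large $h$, take a $q$-regular bipartite graph with $M$ vertices on each side and girth greater than $4h+2$. Left vertices are variables, and the items of a variable are its $q$ edges. Call the right vertices \emph{slots}, and fix one slot $s_0$.

\emph{The selector.} A \emph{configuration} $(\sigma,\tau)$ consists of one edge $\sigma(u)$ at every variable $u$, none of them at $s_0$, and a distinguished edge $\tau\in\sigma$. The other $M-1$ edges must use each slot other than $s_0$ exactly once. Configurations exist because the graph has a perfect matching.

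Choose a configuration uniformly. \emph{Mark} $\tau$ and all edges at $s_0$. Leave the other edges of $\sigma$ unmarked, and mark each remaining edge independently with probability $\beta$. The terminals of $G$ are the marked edges, and two unmarked edges conflict if they share a slot.

Only $M-1$ slots have unmarked edges, so every solution contains a terminal. Also, $\sigma$ is a solution whose only terminal is $\tau$.

\emph{Uniformity.} The view consists of the marks and the lists. A configuration is compatible with it if $\tau$ is the only marked edge of $\sigma$ and $\sigma$ lies in the lists. Every compatible configuration produces a given set of $j$ marks with the same probability,
\[
\beta^{\,j-q-1}(1-\beta)^{qM-j-(M-1)} .
\]
By symmetry of the predictor, the probability of a given list does not depend on which of its items is true. So, given the view, the configuration is uniform among the compatible ones.

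\emph{Neighbors.} Let $u_0$ be the variable of $\tau$. An \emph{alternating path} is a sequence of edges $e_0,\dots,e_h$ avoiding $s_0$. Here $e_i\ne\sigma(u_i)$ is an edge at $u_i$, and $u_{i+1}$ is the variable that $\sigma\setminus\{\tau\}$ matches to the slot of $e_i$. Each such sequence traces a non-backtracking walk of length $2h+1$ from $u_0$. By the girth bound, these walks form a tree.

Call the path \emph{open} if $e_i\in L_{u_i}$ for all $i$, the edges $e_0,\dots,e_{h-1}$ are unmarked, and $e_h$ is marked. Replacing each $\sigma(u_i)$ by $e_i$ then gives a compatible configuration with terminal $e_h$, which we call a neighbor. This relation is symmetric, because $\sigma(u_h),\dots,\sigma(u_0)$ is an open path for the new configuration. Different paths have different last edges, so neighbors have different terminals.

\emph{Moments.} Fix the configuration. Each step has $q-1$ choices. The slot $s_0$ can be met in at most one of the $q-1$ branches at $u_0$. So there are at least $(q-2)(q-1)^h\ge\frac12(q-1)^{h+1}$ alternating paths. A false item is listed with probability $\lambda/(q-1)$. Hence
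\[
\E d\ \ge\ \tfrac12(q-1)^{h+1}\Big(\frac{\lambda}{q-1}\Big)^{h+1}(1-\beta)^h\beta\ =\ \tfrac12\lambda\beta\,b^h .
\]
On the other hand, $d$ is at most $q-1$ times the number of prefixes $e_0,\dots,e_{h-1}$ whose edges are all listed and unmarked. By \eqref{eq:tree}, $\E d^2=O(b^{2h})$.

Thus $\E d\to\infty$ as $h\to\infty$, while $\E d^2/(\E d)^2$ stays bounded. Lemma~\ref{lem:exchange} gives a single $\theta>0$ for which $(\theta,K)$-hiding selectors exist for all $K$. Lemma~\ref{lem:compose} completes the proof.
\end{proof}

\subsection{Lower bound for satisfiability}\label{sec:sat}

\begin{theorem}\label{thm:sat}
Fix $k\ge3$ and an erasure rate $\delta>1/(k-1)$. There is $\gamma>0$ such that, unless $\NP=\RP$, no algorithm with partial predictions achieves a fraction $1-\gamma$ of satisfied clauses on satisfiable formulas of width at most $k$.
\end{theorem}
\begin{proof}
Fix a rational $\beta>0$ with $b=(k-1)\delta(1-\beta)>1$. Take a $k$-regular bipartite graph of girth greater than $4h+2$, with a Boolean variable $x_e$ for each edge.

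\emph{The selector.} Choose a uniform assignment $\sigma$ and a uniform edge $e_0$. Mark $e_0$, and mark each other edge independently with probability $\beta$. At a left vertex, require the sum modulo two of all its edges to be as in $\sigma$. At a right vertex, require the same of its \emph{unmarked} edges only. Write these equations as clauses of width at most $k$. The terminals are the literal $\tau$ stating $x_{e_0}=\sigma_{e_0}$ and, for each other marked edge $e$, the literal stating $x_e\ne\sigma_e$.

Summing all equations shows that every solution differs from $\sigma$ on an even number of marked edges. An assignment with no true terminal differs from $\sigma$ on exactly one marked edge. So this is a selector. All pairs $(\sigma,e_0)$ compatible with a view produce its marks and erasures with the same probability, so the conditional distribution is uniform.

\emph{Neighbors.} Consider the non-backtracking walks $e_1,\dots,e_{2h+1}$ that start at the left endpoint of $e_0$ and have $e_1\ne e_0$. Call one open if $e_0,\dots,e_{2h+1}$ are all erased, $e_1,\dots,e_{2h}$ are unmarked, and $e_{2h+1}$ is marked.

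Flipping $e_0,\dots,e_{2h+1}$ changes zero or two variables in each equation and no revealed variable. It makes $\tau$ false and the terminal of $e_{2h+1}$ true. So it gives a compatible pair, and the reversed walk leads back. By the girth bound, different walks give different terminals.

We have $\E d=(k-1)\delta^2\beta\,b^{2h}$, and $\E d^2=O(b^{4h})$ by \eqref{eq:tree}. Apply Lemmas~\ref{lem:exchange} and~\ref{lem:compose}.
\end{proof}

\subsection{Lower bounds for graph problems}

Here a prediction tells, for each vertex, whether it belongs to a fixed optimal solution. For Max Cut, it tells the side of the vertex.

\begin{theorem}\label{thm:graph}
There is an absolute constant $c>0$ such that the following holds for every erasure rate $\delta>0$, unless $\NP=\RP$.
\begin{enumerate}
\item[(i)] No algorithm with partial predictions achieves ratio $1-c\delta$ for Independent Set or Clique.
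\item[(ii)] For some $\gamma>0$, no such algorithm achieves ratio $1+\gamma$ for Vertex Cover, or ratio $1-\gamma$ for Max Cut with bounded integer weights.
\end{enumerate}
The same holds if, instead of being erased, each label is flipped independently with probability $\delta/2$.
\end{theorem}
\begin{proof}
Use the prediction model in which each \emph{item} is erased independently with probability $\delta$, and is otherwise revealed as true or false. The selector is a single variable with $M\ge2K/\delta$ items, all terminals, and a uniform $\tau$. When $\tau$ is erased, the view is determined by the erased set, which is independent of $\tau$. So $\Pr[\tau\text{ is erased and }\tau\in\Hc]\le K/M$, and the selector is $(\delta/2,K)$-hiding.

Apply Lemma~\ref{lem:compose}. As in \citet{FGLSS}, form a graph on the items of $G^*$, joining two items if they conflict or share a block. It has $O(n_J)$ vertices and bounded degree. If $\varphi$ is satisfiable, the solution in Lemma~\ref{lem:compose}(ii) is a maximum independent set, of size $n_J$, and $y$ is a partial prediction for it. If $\varphi$ is unsatisfiable, the labels of any independent set form a partial solution of $J$. Its size is then at most $(1-c_0\delta/4)n_J$.

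This proves (i) for Independent Set, with $c=c_0/5$. Complementing the graph gives Clique, and complementing the solution gives Vertex Cover.

For Max Cut, add a vertex $o$ joined to each vertex $v$ by an edge of weight $\deg(v)-1\ge0$. Let $e(S)$ be the number of edges inside $S$. The cut with side $S\cup\{o\}$ has weight
\[
\sum_v(\deg(v)-1)+|S|-2e(S).
\]
The first sum is $O(n_J)$ and does not depend on $S$. The maximum of $|S|-2e(S)$ is the independence number, attained at every maximum independent set. So a constant gap remains. The side of $o$ is known, so its prediction can be sampled directly.

Finally, replacing erased labels by fair coins produces independent flips with probability $\delta/2$.
\end{proof}

Part (i) is tight up to the constant $c$. By Markov's inequality, the revealed members of the solution already achieve ratio $1-2\delta$.

\section{Discussion}

Independent prediction errors separate feasibility from optimization. Binary constraints can be satisfied exactly up to an explicit threshold, whereas four basic optimization problems resist approximation schemes at every error rate.

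Several questions remain. We do not settle expected list size exactly two. The exponent of our running time also grows with the maximum list size and with $1/\epsilon$. Theorem~\ref{thm:csp} concerns binary CSPs as a class, and special cases such as Graph Coloring may tolerate more erasures.

For $k$-SAT we prove only the lower bound. We do not know whether every erasure rate below $1/(k-1)$, or even some positive rate, allows a polynomial-time algorithm. It is also open whether binary CSPs over a fixed domain can be solved exactly when a small constant fraction of the predicted values is wrong rather than erased.

\begin{thebibliography}{99}\small
\bibitem[Aamand et~al.(2025)]{Aamand} A.~Aamand, J.~Y. Chen, S.~Gollapudi, S.~Silwal, and H.~Wu. Improved approximations for hard graph problems using predictions. arXiv:2505.23967, 2025.
\bibitem[Ananth et~al.(2018)]{AIS} P.~Ananth, Y.~Ishai, and A.~Sahai. Private circuits: A modular approach. In \emph{CRYPTO}, 2018.
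\bibitem[Antoniadis et~al.(2024)]{AEPV} A.~Antoniadis, M.~Eli\'a\v{s}, A.~Polak, and M.~Venzin. Approximation algorithms for combinatorial optimization with predictions. arXiv:2411.16600, 2024.
\bibitem[Attias et~al.(2025)]{AGR} I.~Attias, X.~Gao, and L.~Reyzin. Learning-augmented algorithms for Boolean satisfiability. arXiv:2505.06146, 2025.
\bibitem[Bampis et~al.(2025)]{Bampis25} E.~Bampis, B.~Escoffier, D.~Fotakis, P.~Patsilinakos, and M.~Xefteris. Polynomial time learning-augmented algorithms for NP-hard permutation problems. In \emph{ICML}, 2025.
\bibitem[Bampis et~al.(2026)]{Bampis26} E.~Bampis, B.~Escoffier, D.~Fotakis, G.~Mitropoulos, and M.~Xefteris. What to predict for efficient scheduling on parallel machines. arXiv:2611.13980, 2026.
\bibitem[Beigel and Eppstein(2005)]{BE} R.~Beigel and D.~Eppstein. 3-coloring in time $O(1.3289^n)$. \emph{J. Algorithms}, 54(2), 2005.
\bibitem[Belova et~al.(2026)]{BDS} T.~Belova, Y.~Dementiev, and D.~Sagunov. Learning augmented exact exponential algorithms. arXiv:2606.18807, 2026.
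\bibitem[Ben-Or et~al.(1988)]{BGW} M.~Ben-Or, S.~Goldwasser, and A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In \emph{STOC}, 1988.
\bibitem[Cohen-Addad et~al.(2024)]{CDGLP} V.~Cohen-Addad, T.~d'Orsi, A.~Gupta, E.~Lee, and D.~Panigrahi. Max-Cut with $\epsilon$-accurate predictions. arXiv:2402.18263, 2024.
\bibitem[Decreusefond and Z\'emor(1997)]{DZ} L.~Decreusefond and G.~Z\'emor. On the error-correcting capabilities of cycle codes of graphs. \emph{Combin. Probab. Comput.}, 6(1), 1997.
\bibitem[Ding et~al.(2023)]{DWXY} J.~Ding, Y.~Wu, J.~Xu, and D.~Yang. The planted matching problem: Sharp threshold and infinite-order phase transition. \emph{Probab. Theory Related Fields}, 187, 2023.
\bibitem[Dinur(2007)]{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.
\bibitem[Erd\H{o}s and Sachs(1963)]{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle-Wittenberg}, 12, 1963.
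\bibitem[Even et~al.(1976)]{EIS} S.~Even, A.~Itai, and A.~Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM J. Comput.}, 5(4), 1976.
\bibitem[Feige et~al.(1996)]{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2), 1996.
\bibitem[Ghoshal et~al.(2024)]{GMM} S.~Ghoshal, K.~Makarychev, and Y.~Makarychev. Constraint satisfaction problems with advice. arXiv:2403.02212, 2024.
\bibitem[Goldreich et~al.(1987)]{GMW} O.~Goldreich, S.~Micali, and A.~Wigderson. How to play any mental game. In \emph{STOC}, 1987.
\bibitem[Gur et~al.(2024)]{GOS} T.~Gur, J.~O'Connor, and N.~Spooner. A zero-knowledge PCP theorem. arXiv:2411.07972, 2024.
\bibitem[Harris(1960)]{Harris} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56, 1960.
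\bibitem[Hertli et~al.(2016)]{Hertli} T.~Hertli, I.~Hurbain, S.~Millius, R.~A. Moser, D.~Scheder, and M.~Szedl\'ak. The PPSZ algorithm for constraint satisfaction problems on more than two colors. In \emph{CP}, 2016.
\bibitem[Ishai et~al.(2007)]{IKOS} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai. Zero-knowledge from secure multiparty computation. In \emph{STOC}, 2007.
\bibitem[Monien and Speckenmeyer(1985)]{MS} B.~Monien and E.~Speckenmeyer. Solving satisfiability in less than $2^n$ steps. \emph{Discrete Appl. Math.}, 10(3), 1985.
\bibitem[Park and Fan(2026)]{PF} I.~Park and C.~Fan. Zero knowledge for free up to linear query bounds: Quasilinear-size constant-query zero-knowledge PCPs. arXiv:2610.29066, 2026.
\bibitem[Paturi et~al.(2005)]{PPSZ} R.~Paturi, P.~Pudl\'ak, M.~E. Saks, and F.~Zane. An improved exponential-time algorithm for $k$-SAT. \emph{J. ACM}, 52(3), 2005.
\bibitem[Polishchuk and Spielman(1994)]{PS} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. In \emph{STOC}, 1994.
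\end{thebibliography}

\end{document}
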